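\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Cubic Harmonics and the Sine Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A short proof is given of Iwasaki's theorem that the functions having the
mean value property for any skeleton of an $n$-dimensional cube are the
linear combinations of the derivatives of a single alternating polynomial.
The Fourier transforms of the $n+1$ skeletons are the coefficients of one
product. Its logarithm, expanded by means of Euler's product for the sine,
shows at once that the moments of each skeleton generate the invariants of
the cube. No combinatorial summation or recursion formula is needed.
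\end{abstract}

\section{Introduction} \label{sec:intro}
Given an $n$-dimensional polytope $P \subset \mathbb{R}^n$ and an integer
$0 \le k \le n$, write $P(k)$ for the union of the $k$-dimensional faces of
$P$, and $\nu_k$ for the $k$-dimensional Euclidean measure on $P(k)$,
normalized to have total mass one.
We denote by $\mathcal{H}_{P(k)}$ the space of {\it $P(k)$-harmonic}
functions, that is, of continuous functions
$f : \mathbb{R}^n \to \mathbb{R}$ such that
\begin{equation} \label{eqn:mvp}
f(x) = \int_{P(k)} f(x+ry) \, d\nu_k(y)
\qquad (x \in \mathbb{R}^n, \,\, r > 0).
\end{equation}
With a sphere in place of $P(k)$ this condition describes the ordinary
harmonic functions. For a polytope it is far more restrictive: Iwasaki
\cite{Iwasaki1} proved that its solutions are polynomials and form a space
of finite dimension. The history of the subject is surveyed in
\cite{Iwasaki2}.
\par
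For the cube, the case $k = 0$ goes back to Flatto \cite{Flatto} and
Haeuslein \cite{Haeuslein}. The general case was settled by Iwasaki
\cite{Iwasaki3}, whose proof is the only one we know of that covers every
$k$. This article offers a much shorter one.
\par
Condition (\ref{eqn:mvp}) is unaffected by dilating the polytope and is
compatible with rotations, so among the cubes centered at the origin it is
enough to treat $C = [-1,1]^n$.
Its symmetries are the $2^n \cdot n!$ signed permutations of the coordinates,
which make up the reflection group $W_n$. Put
$\partial = (\partial/\partial x_1, \dots, \partial/\partial x_n)$ and
\[
\varDelta(x) := x_1 \cdots x_n \prod_{i<j} (x_i^2 - x_j^2).
\]
The result to be proved is \cite[Theorem 1.1]{Iwasaki3}.
\begin{theorem}[Iwasaki] \label{thm:harmonic}
For every $k = 0, \dots, n$, we have
\[
\mathcal{H}_{C(k)} = \mathbb{R}[\partial] \, \varDelta, \qquad
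\dim \mathcal{H}_{C(k)} = 2^n \cdot n!.
\]
\end{theorem}
\par
Like the original proof, ours uses a classical theorem of Steinberg
\cite{Steinberg} on finite reflection groups, which for $W_n$ reads as
follows.
{\it Let $\mathcal{H}_{W_n}$ be the space of $C^{\infty}$-functions $f$ on
$\mathbb{R}^n$ such that $\varphi(\partial) f = 0$ for all $W_n$-invariant
polynomials $\varphi$ with $\varphi(0) = 0$. Then}
\begin{equation} \label{eqn:steinberg}
\mathcal{H}_{W_n} = \mathbb{R}[\partial] \, \varDelta, \qquad
\dim \mathcal{H}_{W_n} = 2^n \cdot n!.
\end{equation}
The problem is therefore to show that
$\mathcal{H}_{C(k)} = \mathcal{H}_{W_n}$.
\par
The two spaces are linked by the {\it moments}
\[
M_d^{(k)}(x) := \frac{1}{d!} \int_{C(k)} (x \cdot y)^d \, d\nu_k(y)
\qquad (d = 0, 1, 2, \dots).
\]
Since $\nu_k$ is $W_n$-invariant, $M_d^{(k)}$ is a homogeneous
$W_n$-invariant polynomial of degree $d$, and it is zero when $d$ is odd.
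The $W_n$-invariants are the symmetric polynomials in $x_1^2, \dots, x_n^2$.
Hence, if we put
\[
p_{2m}(x) := x_1^{2m} + \cdots + x_n^{2m},
\]
then $p_2, p_4, \dots, p_{2n}$ form an {\it invariant basis}, meaning a system
of algebraically independent homogeneous generators of the ring of
invariants. All the difficulty of Theorem \ref{thm:harmonic} lies in the
next statement, which is \cite[Theorem 1.2]{Iwasaki3} in another
normalization.
\begin{theorem} \label{thm:basis}
For every $k = 0, \dots, n$, the moments
$M_2^{(k)}, M_4^{(k)}, \dots, M_{2n}^{(k)}$ are an invariant basis of $W_n$.
\end{theorem}
\par
In \cite{Iwasaki3} the invariants are given as sums over the flags of the
cube, and the task is to show that their leading coefficients do not vanish.
These coefficients are written as sums over matrices, evaluated with the help
of roots of unity, and converted into sums over Young diagrams. After seven
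lemmas and two propositions the logarithm of $t \cosh z + z^{-1} \sinh z$
emerges, and a recursion formula derived from it gives the nonvanishing.
\par
Two observations replace these steps. First, that function is the Laplace
transform of a measure on $[-1,1]$ whose $n$-th Cartesian power is a weighted
sum of the measures on all the skeletons of $C$. It can thus be written down
at the outset. Second, in its trigonometric form it has a factorization that
displays the signs of all the coefficients of its logarithm.
\par
Several ingredients are not new. We owe to \cite{Iwasaki3} the idea of
collecting all $k$ in a polynomial in $t$, the function just mentioned, and
the use of the positivity of the Bernoulli numbers. The passage from a mean
value property to differential equations is classical; see Friedman and
Littman \cite{FL} and Zalcman \cite{Zalcman}. Mean value problems for product
measures were studied by Garsia and Rodemich \cite{GR}, and taking the
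logarithm of the Fourier transform of such a measure is the familiar passage
from moments to cumulants. The point here is that this device still applies
when $0 < k < n$, although $\nu_k$ is then not a product measure.
\par
The argument runs along the chain
\[
\begin{CD}
\mbox{Lemmas \ref{lem:product}, \ref{lem:positive}} @>>>
\mbox{Proposition \ref{prop:triangular}} @>>>
\mbox{Theorem \ref{thm:basis}} @>>>
\mbox{Theorem \ref{thm:harmonic}}.
\end{CD}
\]
Section \ref{sec:product} expresses the moments in terms of the power sums,
and Section \ref{sec:basis} completes the proofs of both theorems. No result
of \cite{Iwasaki1} or \cite{Iwasaki3} is used. Section \ref{sec:flag}, which
is not needed for these proofs, recovers the other two main theorems of
\cite{Iwasaki3} in their original form.

\section{Product Representation} \label{sec:product}
Our goal in this section is Proposition \ref{prop:triangular}, which says that
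the moments are triangular with respect to the power sums. All series are
treated as formal power series, so that $1+t$ is invertible.
\begin{lemma} \label{lem:product}
The moments of the skeletons of $C$ are generated by
\begin{equation} \label{eqn:product}
\sum_{k=0}^n \binom{n}{k} t^{n-k} \sum_{m=0}^{\infty} (-1)^m M_{2m}^{(k)}(x)
= \prod_{i=1}^n \left( \frac{\sin x_i}{x_i} + t \cos x_i \right).
\end{equation}
\end{lemma}
{\it Proof}.
The inner sum is the Fourier transform
$\int e^{\sqrt{-1} \, x \cdot y} \, d\nu_k(y)$.
On a $k$-face of $C$, the coordinates $y_i$ indexed by some $k$-element set
$I$ range over $[-1,1]$, and each of the others is fixed at $1$ or $-1$. All
the $k$-faces have the same volume. Hence $\nu_k$ is the average, over the
$\binom{n}{k}$ sets $I$, of the product measure under which $y_i$ is uniform
on $[-1,1]$ for $i \in I$ and uniform on $\{\pm 1\}$ for $i \notin I$. This
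gives
\[
\binom{n}{k} \int e^{\sqrt{-1} \, x \cdot y} \, d\nu_k(y)
= \sum_{|I| = k} \, \prod_{i \in I} \frac{\sin x_i}{x_i} \,
\prod_{i \notin I} \cos x_i,
\]
which is the coefficient of $t^{n-k}$ on the right of (\ref{eqn:product}).
\hfill $\Box$ \par\medskip
Define $a_1(t), a_2(t), \ldots \in \mathbb{R}[[t]]$ by taking the logarithm of
a single factor:
\begin{equation} \label{eqn:a}
\frac{\sin z}{z} + t \cos z
= (1+t) \exp \left( - \sum_{m=1}^{\infty} a_m(t) \, z^{2m} \right).
\end{equation}
\begin{lemma} \label{lem:positive}
If $1 \le m \le n$, then
$(1+t)^n a_m(t) = \sum_{k=0}^n \alpha_{n,m}^{(k)} \, t^{n-k}$ with
$\alpha_{n,m}^{(k)} > 0$ for every $k = 0, \dots, n$.
\end{lemma}
{\it Proof}.
Put $b_m := \zeta(2m)/\pi^{2m} > 0$. Taking the logarithm of Euler's product
$\sin z = z \prod_{l \ge 1} (1 - z^2/(l\pi)^2)$, and then applying
$z \, d/dz$, we get
\[
- \log \frac{\sin z}{z} = \sum_{m=1}^{\infty} \frac{b_m}{m} \, z^{2m},
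\qquad
g(z) := 1 - z \cot z = 2 \sum_{m=1}^{\infty} b_m z^{2m}.
\]
Thus the coefficient $g_{m,j}$ of $z^{2m}$ in $g(z)^j$ is nonnegative, and it
is zero for $j > m$. Now
\[
\frac{\sin z}{z} + t \cos z
= (1+t) \cdot \frac{\sin z}{z} \cdot \left( 1 - \frac{t}{1+t} \, g(z) \right).
\]
Comparing this with (\ref{eqn:a}) and using
$-\log(1-u) = \sum_{j \ge 1} u^j/j$, we find
\begin{equation} \label{eqn:positive}
(1+t)^n a_m(t) = \frac{b_m}{m} \, (1+t)^n
+ \sum_{j=1}^m \frac{g_{m,j}}{j} \, t^j (1+t)^{n-j}.
\end{equation}
Since $j \le m \le n$, each term on the right is a polynomial of degree at most
$n$ with nonnegative coefficients. In the first term all $n+1$ coefficients
are positive.
\hfill $\Box$
\begin{proposition} \label{prop:triangular}
For $1 \le m \le n$ and $0 \le k \le n$, there is a real polynomial
$Q_{n,m}^{(k)}$ such that
\begin{equation} \label{eqn:triangular}
\binom{n}{k} M_{2m}^{(k)} = (-1)^{m-1} \alpha_{n,m}^{(k)} \, p_{2m}
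+ Q_{n,m}^{(k)}(p_2, \dots, p_{2m-2}).
\end{equation}
\end{proposition}
{\it Proof}.
By (\ref{eqn:a}), the right-hand side of (\ref{eqn:product}) equals
\[
(1+t)^n \exp \left( - \sum_{l=1}^{\infty} a_l(t) \, p_{2l}(x) \right).
\]
Its part of degree $2m$ in $x$ is $-(1+t)^n a_m(t) \, p_{2m}$ plus a polynomial
in $p_2, \dots, p_{2m-2}$ with coefficients in $\mathbb{R}[[t]]$. Taking the
coefficient of $t^{n-k}$ gives (\ref{eqn:triangular}).
\hfill $\Box$

\section{Invariant Bases and Mean Values} \label{sec:basis}
The two theorems of the Introduction now follow by standard arguments.
\par\medskip\noindent
{\it Proof of Theorem $\ref{thm:basis}$}.
As $\alpha_{n,m}^{(k)} \neq 0$, equation (\ref{eqn:triangular}) shows by
induction on $m \le n$ that $p_{2m}$ is a polynomial in
$M_2^{(k)}, \dots, M_{2m}^{(k)}$. So the $n$ moments generate the ring of
invariants. They are algebraically independent because this ring has
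transcendence degree $n$.
\hfill $\Box$
\par\medskip\noindent
{\it Proof of Theorem $\ref{thm:harmonic}$}.
By (\ref{eqn:steinberg}) it suffices to show that
$\mathcal{H}_{C(k)} = \mathcal{H}_{W_n}$. For a smooth function $f$ and a point
$x$, put $F(r) := \int f(x+ry) \, d\nu_k(y)$. Then $F(0) = f(x)$, and
differentiation under the integral sign gives
\begin{equation} \label{eqn:taylor}
F^{(d)}(0) = d! \, M_d^{(k)}(\partial) f(x) \qquad (d \ge 1).
\end{equation}
If $f \in \mathcal{H}_{W_n}$, then all the derivatives (\ref{eqn:taylor})
vanish. Moreover $f$ is a polynomial by (\ref{eqn:steinberg}), and hence so is
$F$. Thus $F$ is constant and $f \in \mathcal{H}_{C(k)}$.
\par
Conversely, let $f \in \mathcal{H}_{C(k)}$ be smooth. Then $F$ is constant for
$r \ge 0$, so $M_d^{(k)}(\partial) f = 0$ for all $d \ge 1$. By Theorem
\ref{thm:basis}, each invariant $\varphi$ with $\varphi(0) = 0$ is a polynomial
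without constant term in these moments. Therefore $\varphi(\partial) f = 0$,
and $f \in \mathcal{H}_{W_n}$.
\par
If $f \in \mathcal{H}_{C(k)}$ is only continuous, its convolutions with smooth
compactly supported mollifiers again satisfy (\ref{eqn:mvp}), by Fubini's
theorem. So they lie in $\mathcal{H}_{W_n}$, and they converge to $f$ locally
uniformly. A finite-dimensional space is closed under such limits, whence
$f \in \mathcal{H}_{W_n}$.
\hfill $\Box$

\section{Flag Polynomials and Bernoulli Numbers} \label{sec:flag}
It remains to translate our formulas into the notation of \cite{Iwasaki3}. For
$j = 0, \dots, n$, let $v_j$ be the point whose first $j$ coordinates are $0$
and whose other coordinates are $1$. These points are the centers of the faces
in a flag of $C$. Iwasaki's invariant $\tau_d^{(k)}$ is the average over $W_n$
of
\[
h_d^{(k)}(x) := \sum_{d_0 + \cdots + d_k = d}
(v_0 \cdot x)^{d_0} \cdots (v_k \cdot x)^{d_k},
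\]
where $d_0, \dots, d_k$ are nonnegative integers.
\begin{lemma} \label{lem:flag}
We have $k! \, \tau_d^{(k)} = (d+k)! \, M_d^{(k)}$.
\end{lemma}
{\it Proof}.
The simplex $\varSigma$ with vertices $v_0, \dots, v_k$ is defined by
$0 \le y_1 \le \cdots \le y_k \le 1$ and $y_i = 1$ for $i > k$. Its distinct
images under $W_n$ tile $C(k)$, so $\nu_k$ is the $W_n$-average of the uniform
probability measure on $\varSigma$. Write $y = s_0 v_0 + \cdots + s_k v_k$ in
barycentric coordinates. By Dirichlet's integral, the mean of
$\prod_j s_j^{d_j}/d_j!$ over $\varSigma$ is $k!/(d+k)!$ whenever
$d_0 + \cdots + d_k = d$. By the multinomial theorem, the mean of
$(x \cdot y)^d/d!$ over $\varSigma$ is then $k! \, h_d^{(k)}(x)/(d+k)!$.
Averaging over $W_n$ proves the lemma.
\hfill $\Box$ \par\medskip
Let $e_{2m}$ be the $m$-th elementary symmetric polynomial in
$x_1^2, \dots, x_n^2$. For $1 \le m \le n$, let $c_{n,m}^{(k)}$ be the
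coefficient of $e_{2m}$ when $\tau_{2m}^{(k)}$ is written as a polynomial in
$e_2, \dots, e_{2m}$. Following \cite{Iwasaki3}, put
\[
G_{n,m}(t) := \sum_{k=0}^n
\frac{n! \, c_{n,m}^{(k)}}{(n-k)! \, (2m+k)!} \, t^{n-k},
\qquad G_m(t) := G_{m,m}(t).
\]
The next corollary consists of Theorems 1.2 and 1.3 of \cite{Iwasaki3}.
\begin{corollary} \label{cor:generating}
For each $k$, the polynomials $\tau_2^{(k)}, \dots, \tau_{2n}^{(k)}$ are an
invariant basis of $W_n$. Moreover $G_{n,m}(t) = (1+t)^{n-m} G_m(t)$ for
$n \ge m \ge 1$, and
\begin{equation} \label{eqn:G}
\sum_{m=1}^{\infty} (-1)^{m-1} G_m(t) \left( \frac{z^2}{1+t} \right)^m
= \frac{z \coth z + t z^2 - 1}{2(t z \coth z + 1)}.
\end{equation}
\end{corollary}
{\it Proof}.
The first assertion follows from Theorem \ref{thm:basis} and Lemma
\ref{lem:flag}. By Newton's identities, $(-1)^{m-1} p_{2m} - m \, e_{2m}$ is a
polynomial in $e_2, \dots, e_{2m-2}$. Hence the coefficient of $e_{2m}$ in
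(\ref{eqn:triangular}) is $m \, \alpha_{n,m}^{(k)}$, and Lemma \ref{lem:flag}
gives
\begin{equation} \label{eqn:Ga}
G_{n,m}(t) = m \, (1+t)^n a_m(t).
\end{equation}
This proves the second assertion. Replacing $z$ by $\sqrt{-1} \, z$ in
(\ref{eqn:a}) now yields
\[
\sum_{m=1}^{\infty} \frac{(-1)^{m-1}}{m} \, G_m(t)
\left( \frac{z^2}{1+t} \right)^m
= \log \frac{t \cosh z + z^{-1} \sinh z}{1+t},
\]
and (\ref{eqn:G}) results on applying
$\frac{z}{2} \frac{\partial}{\partial z}$.
\hfill $\Box$ \par\medskip
Formulas (\ref{eqn:positive}) and (\ref{eqn:Ga}) also express every leading
coefficient as a sum of nonnegative terms:
\[
c_{n,m}^{(k)} = \frac{(n-k)! \, (2m+k)!}{n!}
\left\{ \binom{n}{k} b_m
+ \sum_{j=1}^m \frac{m}{j} \binom{n-j}{k} g_{m,j} \right\}.
\]
Here $g_{m,j}$ is the sum of $2^j \, b_{m_1} \cdots b_{m_j}$ over all $j$-tuples
of positive integers with $m_1 + \cdots + m_j = m$, and
$b_m = 2^{2m-1} |B_{2m}|/(2m)!$ in terms of the Bernoulli numbers
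$B_2 = 1/6$, $B_4 = -1/30, \dots$. For $k = n$ the sum over $j$ vanishes and
leaves the value $(n+2m)! \, b_m/n!$ found in \cite{Iwasaki3}.
\par
Finally, moments depend linearly on the measure, and the sign of the
coefficient of $p_{2m}$ in (\ref{eqn:triangular}) does not depend on $k$. The
proofs in Section \ref{sec:basis} therefore apply without change when $\nu_k$
is replaced by any convex combination of $\nu_0, \dots, \nu_n$.

\begin{thebibliography}{9}
\bibitem{Flatto} L.~Flatto,
{\it Invariants of finite reflection groups and mean value problems II},
Amer. J. Math. {\bf 92} (1970), 552--561.
\bibitem{FL} A.~Friedman and W.~Littman,
{\it Functions satisfying the mean value property},
Trans. Amer. Math. Soc. {\bf 102} (1962), 167--180.
\bibitem{GR} A.~M.~Garsia and E.~Rodemich,
{\it On functions satisfying the mean value property with respect to a product
measure}, Proc. Amer. Math. Soc. {\bf 17} (1966), 592--594.
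\bibitem{Haeuslein} G.~K.~Haeuslein,
{\it On the algebraic independence of symmetric functions},
Proc. Amer. Math. Soc. {\bf 25} (1970), 179--182.
\bibitem{Iwasaki1} K.~Iwasaki,
{\it Polytopes and the mean value property},
Discrete Comput. Geom. {\bf 17} (1997), 163--189.
\bibitem{Iwasaki2} K.~Iwasaki,
{\it Polytopes, invariants and harmonic functions},
Arrangements -- Tokyo 1998, Adv. Stud. Pure Math. {\bf 27} (2000), 145--156.
\bibitem{Iwasaki3} K.~Iwasaki,
{\it Cubic harmonics and Bernoulli numbers},
J. Combin. Theory Ser. A {\bf 119} (2012), 1216--1234.
Theorem numbers refer to arXiv:1110.5540.
\bibitem{Steinberg} R.~Steinberg,
{\it Differential equations invariant under finite reflection groups},
Trans. Amer. Math. Soc. {\bf 112} (1964), 392--400.
\bibitem{Zalcman} L.~Zalcman,
{\it Mean values and differential equations},
Israel J. Math. {\bf 14} (1973), 339--352.
\end{thebibliography}
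\end{document}
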